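\documentclass{amsart}

\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fg}{f.g.}
\newcommand{\eqce}{{=^{ce}}}
\newcommand{\iso}[1]{{\cong_{#1}}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A complete invariant for c.e.\ algebras with ACC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ho, Ritter, and San Mauro proved that if the finitely generated computably
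enumerable (c.e.) algebras of a variety have the ascending chain condition
(ACC) on congruences, then their isomorphism relation computably reduces to
$\eqce$, the equality of c.e.\ sets. We give a short proof in which the
reduction is explicit: an algebra is sent to the set of finite presentations
that map onto it. This set is c.e., and a maximal member of it presents the
algebra. We also show that the same map is a reduction whenever any reduction
to $\eqce$ exists, and we use it to refute the converse of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to solve an isomorphism problem is to assign complete
invariants, so that comparing structures amounts to comparing simpler objects.
Mathematical logic measures how far this is possible by means of reductions
between equivalence relations: Borel reductions in descriptive set
theory~\cite{FS}, and computable reductions when the structures are given by
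algorithms. In the latter setting, a basic benchmark is $\eqce$, studied by
Coskey, Hamkins, and Miller~\cite{CHM}. A reduction to $\eqce$ is precisely a
complete invariant that can be effectively enumerated.

Ho, Ritter, and San Mauro~\cite{HRS} brought this point of view to finitely
generated algebras given by \emph{c.e.\ presentations} in a fixed variety. They
showed that isomorphism can be $\Sigma^0_3$-complete already for one generator
and two unary operations. Their central result is that a chain condition rules
out such behavior:
\begin{itemize}
\item (informal version of Theorem~\ref{thm:main}) \emph{When the finitely
generated algebras of a variety have ACC on congruences, isomorphism of their
c.e.\ presentations computably reduces to $\eqce$.}
\end{itemize}
No decidability of the word problem or of the isomorphism problem is assumed.

The proof in \cite[Theorem 4.20]{HRS}, which is the only earlier one that we
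know, builds the c.e.\ sets for all presentations simultaneously. Infinitely
many workers copy elements from one set to another whenever finite stages of
the two presentations are found to be isomorphic. The verification follows an
element along arbitrary chains of such copies. It rests on three preliminary
results: isomorphism of finite presentations is $\Sigma^0_1$; the isomorphism
type of a presentation stabilizes during its enumeration; and ACC makes every
algebra Hopfian, so that algebras mapping onto each other are isomorphic.

In this paper, we replace that construction by a definition. We assign to each
algebra the set of its \emph{covers}, the finite presentations that map onto
it. One $\Sigma^0_1$ formula defines this set, and one application of ACC
recovers the algebra from it. There are no stages and no interaction between
different presentations, and neither stabilization nor Hopfianity is needed.

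The ingredients are classical. The $\Sigma^0_1$ formula is a one-sided form of
the folklore search for isomorphisms (see \cite[Observation 2.10]{HRS}), and
the use of ACC follows the familiar argument, going back to
Noether~\cite{Noether}, that ACC makes ideals finitely generated. The word
``cover'' comes from group theory (see, e.g.,~\cite{BGH}). Rauzy~\cite{Rauzy}
has studied the semi-decidability of being a quotient of a given marked group,
and Andrews and San Mauro~\cite[Section 3.1]{ASM} used the listing of finite
fragments to reduce certain orbit equivalence relations to $\eqce$. Our
contribution is to take the set of covers as the reduction itself. This choice
was suggested by the proof in~\cite{HRS}, where elements travel only along
surjections.

\subsection{Organization of this paper}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:acc} contains
the whole proof of the theorem. Section~\ref{sec:beyond}, which is not needed
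for that proof, applies the same invariant to varieties without ACC and answers
some questions from~\cite{HRS}. Section~\ref{sec:questions} records what
remains open.

\section{Basic background}\label{sec:background}

We use the framework of~\cite{HRS}. General references are~\cite{Odifreddi} for
computability theory and~\cite{Gratzer} for universal algebra.

\subsection{Presentations}
Throughout, $\V$ is a variety of finite type with a c.e.\ set of equational
laws. For $n\geq 1$, let $\T(X_n)$ be the term algebra over
$X_n=\{x_0,\dots,x_{n-1}\}$. An \emph{equation} over $X_n$ is a pair of such
terms. Given a set $R$ of equations, $\approx_R$ is the least congruence on
$\T(X_n)$ containing $R$ and all substitution instances of the laws of $\V$,
and
\[
\langle X_n\mid R\rangle := \T(X_n)/{\approx_R}.
\]
For a tuple $\bar a$ of length $n$ in an algebra $\A\in\V$, let $\ker(\bar a)$
be the set of equations that $\bar a$ satisfies, i.e.\ the kernel of the
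homomorphism $t\mapsto t(\bar a)$. If $\bar a$ satisfies $R$, then
${\approx_R}\subseteq\ker(\bar a)$ by the definition of $\approx_R$. If
$\bar a$ generates $\A$, then $\A\cong\T(X_n)/\ker(\bar a)$ by the first
isomorphism theorem.

\subsection{Isomorphism relations and computable reducibility}
We identify finite objects with their codes, so the $e$-th c.e.\ set $W_e$ can
be read as a set of equations over $X_n$. By listing all derivations, one
enumerates $\approx_{W_e}$ uniformly in $n$ and $e$. The class $\V_{\fg}$
consists of all algebras $\langle X_n\mid W_e\rangle$, indexed by the pairs
$\langle n,e\rangle$. For fixed $n$, these algebras form the class $\V_n$,
indexed by $e$. If $\C$ is one of these classes, $\iso{\C}$ relates two indices
when their algebras are isomorphic.

For equivalence relations $E,F$ on $\omega$, we write $E\leq_c F$ if some total
computable $h$ satisfies $p\mathrel{E}q\iff h(p)\mathrel{F}h(q)$ for all $p,q$,
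and $E\equiv_c F$ if also $F\leq_c E$. The relation $\eqce$ holds of $e$ and
$i$ when $W_e=W_i$.

\subsection{ACC}
A class \emph{has ACC} if none of its members has an infinite strictly
ascending chain of congruences. The free algebra
$\F_n:=\langle X_n\mid\emptyset\rangle$ belongs to both $\V_n$ and $\V_{\fg}$,
and its congruences correspond, preserving inclusion, to the congruences
$\approx_R$ on $\T(X_n)$. So if either class has ACC, every nonempty family of
congruences $\approx_R$ on $\T(X_n)$ has a maximal member.

\section{Covers and ACC}\label{sec:acc}

In this section, we define the invariant and prove the theorem.

\begin{definition}
A \emph{cover} of $\A\in\V$ is a pair $(n,R)$, where $R$ is a finite set of
equations over $X_n$ that is satisfied by some generating $n$-tuple of $\A$.
We write $\Cov(\A)$ for the set of covers of $\A$.
\end{definition}

\begin{theorem}[Ho, Ritter, and San Mauro~\cite{HRS}]\label{thm:main}
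Let $\C$ be $\V_{\fg}$, or $\V_m$ for some $m\geq1$. If $\C$ has ACC, then
$\iso{\C}\leq_c\eqce$.
\end{theorem}

\begin{proof}
Let $\A=\langle X_k\mid W_e\rangle$. A pair $(n,R)$, with $R$ finite, is a
cover of $\A$ iff there are terms $\bar u=(u_0,\dots,u_{n-1})$ over $X_k$ and
terms $v_0,\dots,v_{k-1}$ over $X_n$ such that
\[
\bigwedge_{i<k} v_i(\bar u)\approx_{W_e}x_i
\qquad\text{and}\qquad
\bigwedge_{(s,t)\in R} s(\bar u)\approx_{W_e}t(\bar u).
\]
Indeed, the first condition says that the tuple represented by $\bar u$
generates $\A$, and the second says that it satisfies $R$. This is a
$\Sigma^0_1$ property of $(k,e,n,R)$. So, by the $s$-$m$-$n$ theorem, a total
computable function takes each index of an algebra $\A\in\C$ to a c.e.\ index
of $\Cov(\A)$. It remains to check that, for $\A,\B\in\C$,
\[
\A\cong\B\iff\Cov(\A)=\Cov(\B).
\]

``$\Longrightarrow$'': Isomorphisms preserve generating tuples and equations.

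``$\Longleftarrow$'': Fix $n$ such that $\A$ is $n$-generated, taking $n=m$ if
$\C=\V_m$. For this $n$, the algebra $\A$ has at least one cover $(n,R)$,
namely $(n,\emptyset)$. By ACC, choose one for which $\approx_R$ is maximal.
Let $\bar a$ be a generating $n$-tuple of $\A$ that satisfies $R$, so that
${\approx_R}\subseteq\ker(\bar a)$. For any $(s,t)\in\ker(\bar a)$, the same
tuple shows that $(n,R\cup\{(s,t)\})$ is a cover of $\A$, and maximality gives
$s\approx_R t$. Hence $\ker(\bar a)={\approx_R}$, and
$\A\cong\langle X_n\mid R\rangle$. Since $\B$ has the same covers, $(n,R)$ is
maximal for $\B$ as well, and the same argument gives
$\B\cong\langle X_n\mid R\rangle$.
\end{proof}

\section{Below \texorpdfstring{$\eqce$}{=ce} without ACC}\label{sec:beyond}

Say that $\Cov$ is \emph{complete} on a class if any two members with the same
covers are isomorphic. In the proof above, ACC served only to establish
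completeness. So $\iso{\V_{\fg}}\leq_c\eqce$ whenever $\Cov$ is complete on
$\V_{\fg}$. We now show that completeness is also necessary, while ACC is not.

\subsection{Covers capture every reduction}
We need the following classical result.

\begin{theorem}[Rice--Shapiro, see~\cite{Odifreddi}]\label{thm:rs}
Let $\mathcal S$ be a family of c.e.\ sets such that
$\{e\mid W_e\in\mathcal S\}$ is c.e. Then a c.e.\ set belongs to $\mathcal S$
iff one of its finite subsets does.
\end{theorem}

Our use of it is close to the monotonicity lemma of~\cite{CHM} and to Rauzy's
Rice--Shapiro theorem for marked groups~\cite{Rauzy}.

\begin{proposition}\label{prop:char}
$\iso{\V_{\fg}}\leq_c\eqce$ iff $\Cov$ is complete on $\V_{\fg}$.
\end{proposition}

\begin{proof}
Only the forward direction remains. Let $h$ be a reduction, and put
$\Phi(\A):=W_{h(p)}$, where $p$ is any index of $\A$. By symmetry, it suffices
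to show that $\Cov(\A)\subseteq\Cov(\B)$ implies $\Phi(\A)\subseteq\Phi(\B)$.

Let $\A=\langle X_n\mid W_e\rangle$ and $z\in\Phi(\A)$. The family $\mathcal S$
of c.e.\ sets $W$ with $z\in\Phi(\langle X_n\mid W\rangle)$ has the c.e.\ index
set $\{i\mid z\in W_{h(\langle n,i\rangle)}\}$. By Theorem~\ref{thm:rs}, it
contains a finite $R\subseteq W_e$. Then $(n,R)$ is a cover of $\A$, hence of
$\B$, so $R\subseteq\ker(\bar b)$ for some generating $n$-tuple $\bar b$ of
$\B$. Representing $\bar b$ by terms shows that $\ker(\bar b)$ is c.e. Thus
$\ker(\bar b)\in\mathcal S$, again by Theorem~\ref{thm:rs}. As
$\langle X_n\mid\ker(\bar b)\rangle\cong\B$, we get $z\in\Phi(\B)$.
\end{proof}

\subsection{A variety in the degree of \texorpdfstring{$\eqce$}{=ce}}
A maximal congruence also exists when there are only finitely many to choose
from. This gives a variant of the argument in Section~\ref{sec:acc} (compare
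the case of finitely many actions in \cite[Section 3.1]{ASM}).

\begin{lemma}\label{lem:finite}
Let $\A,\B\in\V$ be $n$-generated, each with only finitely many generating
$n$-tuples. If $\Cov(\A)=\Cov(\B)$, then $\A\cong\B$.
\end{lemma}

\begin{proof}
Among the generating $n$-tuples of the two algebras, choose $\bar a$ with
$\ker(\bar a)$ maximal. By symmetry, assume that $\bar a$ comes from $\A$.
Suppose $\A\not\cong\B$. Then each generating $n$-tuple $\bar b$ of $\B$ has
$\ker(\bar b)\neq\ker(\bar a)$, so by maximality we can pick an equation in
$\ker(\bar a)\setminus\ker(\bar b)$. These equations form a finite set $R$, and
$(n,R)$ is a cover of $\A$ but not of $\B$, a contradiction.
\end{proof}

Let $\LL$ be the variety with two unary function symbols $f,g$ and the laws
\[
f(g(x))\approx g(x),\qquad g(g(x))\approx g(x).
\]
Its free algebra $\F_1$ consists of a ray $x_0,f(x_0),f^2(x_0),\dots$ together
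with distinct \emph{leaves} $g(f^i(x_0))$, $i\geq0$, each fixed by both
operations. Indeed, every term reduces to one of these, and the algebra just
described satisfies the laws.

\begin{theorem}\label{thm:example}
For every $n\geq1$, the class $\LL_n$ does not have ACC, and
$\iso{\LL_n}\equiv_c\iso{\LL_{\fg}}\equiv_c\eqce$.
\end{theorem}

\begin{proof}
Adding the equations $x_i=x_0$ for $i<n$ reduces $\iso{\LL_1}$ to
$\iso{\LL_n}$, and $e\mapsto\langle n,e\rangle$ reduces $\iso{\LL_n}$ to
$\iso{\LL_{\fg}}$. We supply the two remaining reductions.

``$\eqce\leq_c\iso{\LL_1}$'': For $W\subseteq\omega$, let
\[
\A_W:=\langle X_1\mid g(f^{i+1}(x_0))=g(x_0)\text{ for }i\in W\rangle.
\]
Any equivalence relation on $\F_1$ that identifies only leaves is a congruence.
So $g(f^{i+1}(x_0))=g(x_0)$ holds in $\A_W$ iff $i\in W$. Moreover, $x_0$ is
the only element of $\A_W$ outside the range of $f$. Hence the isomorphism type
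of $\A_W$ determines $W$, and $e\mapsto\A_{W_e}$ gives a reduction. The sets
$W=\{0,\dots,k\}$ also give a strictly ascending chain of congruences on
$\F_1$. Every $\LL_n$ contains a copy of $\F_1$, so ACC fails.

``$\iso{\LL_{\fg}}\leq_c\eqce$'': Let $\A\in\LL_{\fg}$, and let $r$ be least
such that $\A$ is $r$-generated. Then $r$ is also least with
$(r,\emptyset)\in\Cov(\A)$, so it is determined by $\Cov(\A)$. By
Lemma~\ref{lem:finite}, $\Cov$ is complete once we show that $\A$ has only
finitely many generating $r$-tuples.

Write $a\to b$ if $b$ lies in the subalgebra generated by $a$, i.e.\ $b=f^i(a)$
or $b=g(f^i(a))$ for some $i\geq0$. Write $a\sim b$ if $a\to b\to a$. We claim
that every $\sim$-class is finite. If $a\sim b$ and $a\neq b$, then neither
element is in the range of $g$, since elements of that range generate
singletons. So $b=f^i(a)$ and $a=f^j(b)$ with $i,j>0$. Then $f^{i+j}(a)=a$, so
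$a$ generates a finite subalgebra, which contains its class.

Now fix a generating $r$-tuple $\bar a$, let $\bar b$ be any other, and let
$j<r$. Since the operations are unary, there are $i,l<r$ with
$b_l\to a_i\to b_j$. We must have $l=j$, as otherwise $b_j$ could be dropped
from $\bar b$, contrary to the choice of $r$. Thus every entry of $\bar b$ lies
in one of the finite classes of $a_0,\dots,a_{r-1}$, which leaves finitely many
possibilities for $\bar b$.
\end{proof}

So the converse of Theorem~\ref{thm:main}, left open in \cite[Section 5]{HRS},
is false. Since $\eqce$ is $\Pi^0_2$, Theorem~\ref{thm:example} also gives
positive answers to the first and last parts of \cite[Question 6.1]{HRS}, and
to \cite[Question 6.4]{HRS}. That is, a class without ACC need not have a
$\Sigma^0_3$-complete isomorphism relation, the degree of $\eqce$ is attained,
and $\iso{\V_n}\equiv_c\iso{\V_{n+1}}$ can hold for a nontrivial variety below
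the $\Sigma^0_3$-complete degree.

\section{Further questions}\label{sec:questions}

Our example does not settle the remaining part of \cite[Question 6.1]{HRS},
which asks for an isomorphism relation strictly between $\eqce$ and the
$\Sigma^0_3$-complete degree. For the classes $\V_{\fg}$,
Proposition~\ref{prop:char} shows that a positive answer to the following
question would exclude one.

\begin{question}
Suppose that two non-isomorphic algebras in $\V_{\fg}$ have the same covers.
Must $\iso{\V_{\fg}}$ be $\Sigma^0_3$-complete under computable reducibility?
\end{question}

\end{document}
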